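\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\bs}{\backslash}
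\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Counting integral matrices without endoscopy]{Counting integral matrices with a fixed characteristic polynomial without endoscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a monic irreducible polynomial over the ring of integers of a number field, and suppose that it defines a totally real field.
Jeon and Lee expressed the asymptotic number of integral matrices of bounded norm with characteristic polynomial $\chi$ through orbital integrals of $\mathfrak{gl}_n$.
Their proof, like the later one of Cai and Deng, rests on the Brauer--Manin obstruction and the fundamental lemma.

We give a short proof that quotes neither.
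Characters of the ideal class group take the place of the Brauer group, and the required case of the fundamental lemma is proved by a double count of lattices, valid in every residue characteristic.
The dynamical input is Shah's equidistribution theorem for polynomial trajectories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A basic question about an affine variety over a ring of integers is how quickly its integral points of bounded size grow in number.
We consider this question for a conjugacy class of matrices.
Let $k$ be a number field, let $\chi(t)\in\cO_k[t]$ be monic and irreducible of degree $n$, and put $K=k[t]/(\chi(t))$.
Write $X$ for the $\cO_k$-scheme of $n\times n$ matrices with characteristic polynomial $\chi$, and set
\[
N(X,T)=\#\{x\in X(\cO_k)\mid \norm{x}\le T\},\qquad
\norm{x}=\max_{v\mid\infty}\norm{x}_v,\qquad
\norm{x}_v^2=\sum_{i,j}|x_{ij}|_v^2 .
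\]

When $k=\Q$, the field $K$ is totally real and $\Z[t]/(\chi(t))=\cO_K$, a theorem of Eskin, Mozes and Shah \cite[Theorem 1.1]{EMS} gives
\begin{equation}\label{eq:EMS}
N(X,T)\sim\frac{2^{n-1}h_KR_Kw_n}{\sqrt{\Delta_K}\,\prod_{i=2}^n\pi^{-i/2}\Gamma(i/2)\zeta(i)}\,T^{\frac{n(n-1)}2}
\end{equation}
as $T\to\infty$ (the notation is collected in Section \ref{sec:notation}).
Following work of Lee \cite{Lee} on the case $\chi(0)=1$, Jeon and Lee \cite{JL} found the corresponding formula under the hypotheses
\begin{equation}\label{eq:hyp}
\left\{
\begin{array}{l}
\textit{(1) $K$, and hence $k$, is totally real};\\
\textit{(2) $k=\Q$ or $n$ is prime};\\
\textit{(3) when $K/k$ is Galois and unramified, either $\chi(0)=1$}\\
\qquad\textit{or all places of $k$ above the primes $p\le n$ split in $K$}.
\end{array}
\right.
\end{equation}
The purpose of this paper is to give a simpler proof of their theorem. Hypothesis (3) will not be needed.

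\subsection{Backgrounds}
The proof in \cite{JL} has three layers.
The count in a single $\SL_n(\cO_k)$-orbit is taken from \cite{EMS} and \cite{Lee}, and depends on Ratner's theory.
The sum over the orbits is taken from Wei and Xu \cite{WX}, who use strong approximation with Brauer--Manin obstruction to write it as a sum of Euler products indexed by $\mathrm{Br}\,X/\mathrm{Br}\,k$.
Finally, the Brauer evaluations are computed by Galois cohomology and matched with endoscopic data, so that the local factors can be obtained from Ng\^o's fundamental lemma \cite{Ngo} or its counterpart for groups.

Cai and Deng \cite{CD} have since treated all separable $\chi$ over all number fields. In particular, they removed (3).
Their proof has the same three layers, and uses the fundamental lemma for the full Hecke algebra to reach small residue characteristics.
Luo, Song and Zeng \cite{LSZ} allow repeated factors, taking the constant of \cite{CD} as an input.
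For $k=\Q$, Shah \cite{Sh00} gave a direct proof of \eqref{eq:EMS} from the equidistribution of polynomial trajectories, and also treated non-maximal orders. The terms that call for the fundamental lemma do not occur over $\Q$.

\subsection{Main results}
We assume throughout that $K$ is totally real.
Let $\theta\in K$ be the class of $t$.
To each finite place $v$ of $k$ we attach a Laurent polynomial $W_v(s)$, which counts $\theta$-stable lattices in $K\otimes_kk_v$ according to their index relative to $\cO_{k_v}[\theta]$ (Definition \ref{def:W}).
Put
\begin{equation}\label{eq:CT}
C_T=|\Delta_k|^{\frac{n-n^2}2}\,
\frac{R_Kh_K|\Delta_K|^{-1/2}}{R_kh_k|\Delta_k|^{-1/2}}
\left(\prod_{i=2}^n\zeta_k(i)^{-1}\right)
\left(\frac{2^{n-1}w_n\pi^{\frac{n(n+1)}4}}{\prod_{i=1}^n\Gamma(\frac i2)}\,T^{\frac{n(n-1)}2}\right)^{[k:\Q]}.
\end{equation}

\subsubsection{\textbf{Reduction to local sums}}
Integral matrices come from $\theta$-stable lattices in $K$ that are free over $\cO_k$, and freeness is detected by characters of the class group. This gives a formula valid for every $n$.

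\begin{proposition}[Proposition \ref{prop:global}]\label{prop:intro-global}
Let $\Psi$ be the group of characters of $\Cl_k/\Nm\Cl_K$. Then
\[
N(X,T)\sim C_T\sum_{\psi\in\Psi}\ \prod_{v\nmid\infty}\frac{W_v(\psi(\fp_v))}{q_v^{S_v(\chi)}}.
\]
\end{proposition}

\subsubsection{\textbf{Computation of local sums}}
Three evaluations are needed.

\begin{proposition}\label{prop:intro-local}
Let $v$ be a finite place of $k$.
\begin{enumerate}
\item (Proposition \ref{prop:trivial}) $W_v(1)$ is the orbital integral $\cO_{\chi,v}$ defined in \eqref{eq:orbital}.
\item (Proposition \ref{prop:split}) If $v$ splits completely in $K$, then $W_v(1)=q_v^{S_v(\chi)}$.
\item (Proposition \ref{prop:inert}) If $v$ is inert in $K$, then $W_v(\omega)=q_v^{S_v(\chi)}$ for every primitive $n$-th root of unity $\omega$.
\end{enumerate}
\end{proposition}

Part (3) is the case of the fundamental lemma used in \cite{JL}, and its proof is the main point of this paper.
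We count lattices $L$ together with a nonzero vector of $L/\pi_vL$.
The vectors that generate a submodule of dimension $i$ contribute a quantity equal to $\omega^i$ times itself, because a matrix is similar to its transpose.
So only the cyclic vectors contribute, and these are counted by the index of a subgroup of units.

\subsubsection{\textbf{Conclusion}}
The two propositions yield the main theorem of \cite{JL}, without hypothesis (3) of \eqref{eq:hyp}.

\begin{theorem}[Theorem \ref{thm:main}]
Assume that $K$ is totally real, and that $k=\Q$ or $n$ is prime. Then
\[
N(X,T)\sim C_T\left(\prod_{v\nmid\infty}\frac{\cO_{\chi,v}}{q_v^{S_v(\chi)}}+\delta\right),\qquad
\delta=\begin{cases}n-1&\text{if $K/k$ is Galois and unramified},\\ 0&\text{otherwise}.\end{cases}
\]
\end{theorem}

\begin{remark}
Apart from textbook number theory, including the Hilbert class field, we quote three results: the covolume \eqref{eq:covol} of $\SL_n(\cO_k)$, Moore's ergodicity theorem (Theorem \ref{thm:moore}), and Shah's theorem on polynomial trajectories (Theorem \ref{thm:shah}).
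None of them refers to $X$.
Through the last one, our proof depends on Ratner's theory, as the earlier proofs do.
The count in one orbit, the sum over the orbits and the local identities are all proved here.
\end{remark}

\begin{remark}
Several ideas are borrowed.
Section \ref{sec:hom} adapts Shah's argument \cite{Sh00} to number fields, with the unfolding method of \cite{DRS,EM}.
Section \ref{sec:classes} starts from the correspondence of Latimer and MacDuffee \cite{LM}, and Proposition \ref{prop:intro-global} is a class group form of the formula in \cite{WX,JL}.
Describing orbital integrals by lattices, and pairing a lattice with a vector, are familiar from \cite{Yun}.
The fundamental lemma for $\SL_n$ goes back to Kazhdan \cite{Kaz} when the endoscopic group is a torus, as it is here, and to Waldspurger \cite{Wal} in general.
The duality step in our proof of Proposition \ref{prop:intro-local}(3) is the one that shows the Hall algebra to be commutative \cite[Chapter II]{Mac}.
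We are not aware of an earlier appearance of the double count itself.
\end{remark}

\textbf{Organization.}
Section \ref{sec:hom} counts the matrices in one $\SL_n(\cO_k)$-orbit, and Section \ref{sec:classes} sums over the orbits.
The local sums are evaluated in Section \ref{sec:local}, and the theorem is deduced in Section \ref{sec:main}.

\subsection{Notations}\label{sec:notation}
\begin{itemize}
\item Put $d=[k:\Q]$ and $m=n(n-1)/2$, and let $w_n$ be the volume of the unit ball of $\R^m$.
If $n=1$, then $C_T$ and all the local factors equal $1$ and our formulas are trivial, so we take $n\ge2$.

\item For $F=k$ or $K$, the symbols $\Cl_F$, $h_F$, $R_F$, $\Delta_F$, $\zeta_F$ denote the class group, class number, regulator, discriminant and zeta function, and $F_\infty=F\otimes_\Q\R$.
We abbreviate $\Nm_{K/k}$ to $\Nm$, and put
\[
\cO_K^1=\{\alpha\in\cO_K^\times\mid\Nm\alpha=1\},\qquad \iota=[\cO_k^\times:\Nm\cO_K^\times]<\infty.
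\]

\item A finite place $v$ of $k$ has prime ideal $\fp_v$, uniformizer $\pi_v$, and residue field $\kappa_v$ with $q_v$ elements.
We put $K_v=K\otimes_kk_v$ and $\cO_{K_v}=\cO_K\otimes_{\cO_k}\cO_{k_v}$.

\item Put $\cR=\cO_k[\theta]$ and $\cR_v=\cO_{k_v}[\theta]$, and let $S_v(\chi)$ be the length of $\cO_{K_v}/\cR_v$ over $\cO_{k_v}$.
The discriminant $\Delta_\chi$ of $\chi$ and the relative discriminant $\Delta_{K/k}$ satisfy the standard relations
\begin{equation}\label{eq:disc}
\Delta_\chi\cO_k=\Delta_{K/k}\prod_{v\nmid\infty}\fp_v^{2S_v(\chi)},\qquad
D:=|\Nm_{k/\Q}\Delta_\chi|^{1/2}=\frac{|\Delta_K|^{1/2}}{|\Delta_k|^{n/2}}\prod_{v\nmid\infty}q_v^{S_v(\chi)}.
\end{equation}

\item For $x_0\in X(k_v)$, identify the centralizer of $x_0$ in $\GL_n(k_v)$ with $K_v^\times$. As in \cite{JL}, the orbital integral is
\begin{equation}\label{eq:orbital}
\cO_{\chi,v}=\int_{K_v^\times\bs\GL_n(k_v)}\mathbf 1_{\mathfrak{gl}_n(\cO_{k_v})}(g^{-1}x_0g)\,d\mu_v ,
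\end{equation}
where $d\mu_v$ is the quotient of the Haar measures giving volume $1$ to $\GL_n(\cO_{k_v})$ and to $\cO_{K_v}^\times$.
All choices of $x_0$ are conjugate and give the same value.
\end{itemize}

\section{Homogeneous space \texorpdfstring{$X$}{X}}\label{sec:hom}
Let $G=\SL_n(k_\infty)=\SL_n(\R)^d$ and $\Gamma=\SL_n(\cO_k)$, acting on matrices by $x\cdot g=g^{-1}xg$.
Order the $n$ real places of $K$ above each real place of $k$.
This identifies $K_\infty$ with the algebra of diagonal matrices over $k_\infty$, and $\Nm$ with the determinant.
Thus $\theta$ becomes a diagonal matrix $\lambda\in X(k_\infty)$, and $\cO_K^1$ becomes a discrete subgroup of the diagonal subgroup $A$ of $G$.

\subsection{Coordinates and measures}
Write $U$ for the upper triangular unipotent matrices and $\fu$ for the strictly upper triangular matrices.
Over a local field, both carry the product of the standard Haar measures on the entries above the diagonal.
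Let $E_{1n}$ be the matrix unit in position $(1,n)$.

\begin{lemma}\label{lem:coord}
Let $F$ be a local field and let $\lambda=\diag(\lambda_1,\dots,\lambda_n)$ have distinct entries in $F$.
The relation $u^{-1}\lambda u=\lambda+y$ defines a polynomial bijection $\fu(F)\to U(F)$, $y\mapsto u(y)$, with $u(0)=1$ and
\[
du=\prod_{i<j}|\lambda_i-\lambda_j|^{-1}\,dy,\qquad
u(y)(1+E_{1n})=u\bigl(y+(\lambda_1-\lambda_n)E_{1n}\bigr).
\]
\end{lemma}
\begin{proof}
The relation says that $(\lambda_i-\lambda_j)u_{ij}=y_{ij}+\sum_{i<l<j}u_{il}y_{lj}$ for all $i<j$.
By induction on $j-i$, these equations determine each of $u$ and $y$ as a polynomial in the other, with triangular Jacobian matrix.
For the last formula, note that $u(1+E_{1n})=u+E_{1n}$, and that $u_{1n}$ and $y_{1n}$ occur only in the equation with $(i,j)=(1,n)$.
\end{proof}

Give $\GL_n(\R)$ the measure $|\det g|^{-n}\prod dg_{ij}$, and its diagonal subgroup the measure $\prod da_i/|a_i|$.
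Dividing by the measure $dt/|t|$ on the determinant, and taking the product over the real places, we obtain Haar measures $dg$ on $G$ and $da$ on $A$.
The classical covolume formula is
\begin{equation}\label{eq:covol}
\vol(\Gamma\bs G)=|\Delta_k|^{\frac{n^2-1}2}\prod_{i=2}^n\zeta_k(i).
\end{equation}
It is equivalent to the statement that $\SL_n$ has Tamagawa number $1$ \cite[Chapter III]{Weil}.

Let $d\sigma$ be the Haar probability measure on $\SO_n(k_\infty)$. The Iwasawa decomposition gives
\begin{equation}\label{eq:iwasawa}
\int_Gf\,dg=c_n^{\,d}\int_A\int_{U(k_\infty)}\int_{\SO_n(k_\infty)}f(au\sigma)\,d\sigma\,du\,da,\qquad
c_n=\frac{\pi^{\frac{n(n+1)}4}}{\prod_{i=1}^n\Gamma(\frac i2)}.
\end{equation}
Indeed, $c_n$ is also the constant in the same formula for $\GL_n(\R)$ and its diagonal subgroup.
There the function $e^{-\pi\norm g^2}|\det g|^n$ gives
$1=c_n\prod_{i=1}^n\int_\R e^{-\pi a^2}|a|^{i-1}da=c_n\prod_{i=1}^n\pi^{-i/2}\Gamma(i/2)$.

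\begin{lemma}\label{lem:units}
The group $\cO_K^1\bs A$ is compact, and $\iota\cdot\vol(\cO_K^1\bs A)=2^{(n-1)d}R_K/R_k$.
\end{lemma}
\begin{proof}
For $F=k$ or $K$, put $B_F=\{a\in F_\infty^\times\mid 0\le\log|\Nm_{F/\Q}a|\le1\}$.
By Dirichlet's unit theorem and the definition of the regulator, $\cO_F^\times\bs B_F$ has volume $2^{[F:\Q]-1}R_F$ with respect to $\prod da_i/|a_i|$.
The map $\Nm:K_\infty^\times\to k_\infty^\times$ is surjective with kernel $A$, and $B_K$ is the preimage of $B_k$.
Hence $\cO_K^\times\bs B_K$ is fibred over $(\Nm\cO_K^\times)\bs B_k$ with fibre $\cO_K^1\bs A$, and
\[
2^{nd-1}R_K=\vol(\cO_K^1\bs A)\cdot\iota\cdot2^{d-1}R_k .
\]
A locally compact group of finite Haar measure is compact.
\end{proof}

\subsection{Equidistribution}
Let $\mu$ be the $G$-invariant probability measure on $\Gamma\bs G$. We use two general theorems.

\begin{theorem}[Moore \cite{Moore}]\label{thm:moore}
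If the powers of $g\in G$ are unbounded in each factor $\SL_n(\R)$, then $g$ acts ergodically on $(\Gamma\bs G,\mu)$.
\end{theorem}

\begin{theorem}[{Shah \cite[Corollary 1.1]{Sh94}}]\label{thm:shah}
Let $z\in\Gamma\bs G$, and let $\Theta:\R^r\to G$ be a map with polynomial entries such that $\Theta(0)=1$ and $z\Theta(\R^r)$ is dense.
Then the image under $y\mapsto z\Theta(y)$ of the uniform probability measure on the Euclidean ball of radius $T$ about $0$ converges weakly to $\mu$ as $T\to\infty$.
\end{theorem}

Shah's result applies to lattices in real algebraic groups, with no density assumption.
The limit is then the invariant probability measure on a closed orbit containing $z\Theta(\R^r)$. Under our assumption this orbit is the whole space.

Put $Y_T=\{y\in\fu(k_\infty)\mid\norm{\lambda+y}\le T\}$.
For large $T$ this is a product of $d$ balls in $\R^m$, of radii $(T^2-\norm\lambda_v^2)^{1/2}$. Hence $\vol(Y_T)\sim(w_nT^m)^d$.

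\begin{lemma}\label{lem:equi}
Suppose that $z\in\Gamma\bs G$ is fixed by a cocompact subgroup of $A$.
Let $\nu_T$ be the image under $y\mapsto zu(y)$ of the uniform probability measure on $Y_T$. Then $\nu_T\to\mu$ weakly.
\end{lemma}
\begin{proof}
We first show that $zU(k_\infty)$ is dense.
By cocompactness, $z$ is fixed by some $a\in A$ with $|a_1|_v<\dots<|a_n|_v$ at every real place $v$.
Let $P_\epsilon$ be the set of lower triangular $p\in G$ with $\norm{p-1}<\epsilon$.
Then $a^{-1}P_\epsilon a\subset P_\epsilon$, so the nonempty open set $Z=zU(k_\infty)P_\epsilon$ satisfies $Za\subset Z$.
By Theorem \ref{thm:moore}, $Z$ has full measure and is therefore dense. As $\epsilon>0$ is arbitrary, $zU(k_\infty)$ is dense.

Theorem \ref{thm:shah} now applies to $y\mapsto u(y)$.
The set $Y_T$ lies in the Euclidean ball of radius $\sqrt d\,T$, and fills a proportion of it that stays bounded away from $0$.
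So for large $T$ we have $\nu_T\le C\beta_T$, with a constant $C$ and probability measures $\beta_T\to\mu$.
Consequently no mass escapes, and every weak limit point $\nu$ of $\nu_T$ is a probability measure with $\nu\le C\mu$.

By Lemma \ref{lem:coord}, translating $\nu_T$ by $1+E_{1n}$ amounts to translating $Y_T$ by a fixed vector. This changes $Y_T$ by a set of volume $o(\vol Y_T)$.
Thus $d\nu/d\mu$ is invariant under $1+E_{1n}$, and Theorem \ref{thm:moore} gives $\nu=\mu$.
\end{proof}

\subsection{Counting in one orbit}
Let $x\in X(\cO_k)$.
Diagonalizing $x$ and rescaling one eigenvector, we find $g_x\in G$ with $g_x^{-1}xg_x=\lambda$.
The matrices over $k$ commuting with $x$ are the $f(x)$ with $f\in k[t]$.
So $g_x$ conjugates the stabilizer $\Gamma_x$ of $x$ to
\[
A_x:=g_x^{-1}\Gamma_xg_x=\{f(\theta)\mid f\in k[t],\ f(x)\in\Gamma\}.
\]
We have $\cR^\times\cap\cO_K^1\subset A_x\subset\cO_K^1$. Since the units of an order have finite index in $\cO_K^\times$, the index $e_x=[\cO_K^1:A_x]$ is finite.

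\begin{proposition}\label{prop:orbit}
We have
\[
\#\{x'\in x\cdot\Gamma\mid\norm{x'}\le T\}\sim e_xV(T),\qquad
V(T):=\frac{\vol(\cO_K^1\bs A)}{\vol(\Gamma\bs G)}\cdot\frac{(c_nw_nT^m)^d}{D}.
\]
\end{proposition}
\begin{proof}
Define $F_T$ on $\Gamma\bs G$ by $F_T(g)=\#\{x'\in x\cdot\Gamma\mid\norm{x'\cdot g}\le T\}$.
Take $\phi\in C_c(\Gamma\bs G)$ with $\phi\ge0$ and $\int\phi\,dg=1$.
We unfold the sum defining $F_T$, replace $g$ by $g_xg$, and apply \eqref{eq:iwasawa} and Lemma \ref{lem:coord}. As the norm is invariant under $\SO_n(k_\infty)$, this gives
\begin{align*}
\int_{\Gamma\bs G}F_T\phi\,dg
&=\int_{A_x\bs G}\mathbf 1_{\norm{\lambda\cdot g}\le T}\;\phi(\Gamma g_xg)\,dg\\
&=\frac{c_n^{\,d}}{D}\int_{A_x\bs A}\int_{\SO_n(k_\infty)}\int_{Y_T}\phi(\Gamma g_xa\,u(y)\sigma)\,dy\,d\sigma\,da .
\end{align*}
Each point $\Gamma g_xa$ is fixed by $A_x$, which is cocompact in $A$ by Lemma \ref{lem:units}.
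By Lemma \ref{lem:equi}, the innermost integral divided by $\vol(Y_T)$ tends to $\int\phi\,d\mu=\vol(\Gamma\bs G)^{-1}$.
Bounded convergence yields $\int F_T\phi\,dg\sim e_xV(T)$.

Given $\eta>1$, choose a neighbourhood of $1$ in $G$ whose elements, acting by conjugation, change norms by a factor between $\eta^{-1}$ and $\eta$.
If $\phi$ is supported in its image, then
\[
\int F_{T/\eta}\,\phi\,dg\le F_T(1)\le\int F_{\eta T}\,\phi\,dg .
\]
Divide by $e_xV(T)$, let $T\to\infty$, and then let $\eta\to1$.
\end{proof}

\section{Integral orbits and ideal classes}\label{sec:classes}
By a \emph{lattice} in $K$ we always mean a finitely generated $\cR$-submodule that spans $K$ over $k$.
Put $\tau=1\wedge\theta\wedge\dots\wedge\theta^{n-1}$.
For a lattice $L$, define a fractional ideal $\fd(L)$ of $k$ by $\bigwedge^n_{\cO_k}L=\fd(L)\tau$.
Then $\fd(\alpha L)=\Nm(\alpha)\fd(L)$ for $\alpha\in K^\times$.
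By Steinitz's theorem, $L$ is free over $\cO_k$ if and only if $\fd(L)$ is principal.

We define lattices in $K_v$ and their ideals $\fd(L)$ in the same way, using $\cR_v$, and put $\ell(L)=\ord_v\fd(L)$.
Thus $\ell(\cR_v)=0$, and for $L'\subset L$ the difference $\ell(L')-\ell(L)$ is the length of $L/L'$ over $\cO_{k_v}$.

\begin{definition}\label{def:W}
Let $\cL_v$ be the set of lattices $L$ in $K_v$ with $\cO_{K_v}L=\cO_{K_v}$, and put
\[
W_v(s)=\sum_{L\in\cL_v}s^{\ell(L)}.
\]
\end{definition}

Since $\pi_v^{S_v(\chi)}\cO_{K_v}\subset\cR_v$, every $L\in\cL_v$ lies between $\pi_v^{S_v(\chi)}\cO_{K_v}$ and $\cO_{K_v}$.
So $\cL_v$ is finite. For almost all $v$ we have $S_v(\chi)=0$, and then $\cL_v=\{\cR_v\}$ and $W_v=1$.

\begin{lemma}\label{lem:mass}
Let $\Psi$ be the group of characters of $\Cl_k/\Nm\Cl_K$. Then
\[
\sum_{x\in X(\cO_k)/\Gamma}e_x=\iota\,\frac{h_K}{h_k}\sum_{\psi\in\Psi}\ \prod_{v\nmid\infty}W_v(\psi(\fp_v)).
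\]
In particular, $X(\cO_k)/\Gamma$ is finite.
\end{lemma}
\begin{proof}
A $k$-basis $b=(b_1,\dots,b_n)$ of $K$ defines a matrix $x\in X(k)$ by $\theta b=bx$.
Every $x\in X(k)$ arises from such a basis, unique up to $K^\times$, because $x$ makes $k^n$ a one-dimensional vector space over $K$.
The matrix $x$ is integral exactly when $L=\sum_i\cO_kb_i$ is a lattice, and replacing $b$ by $b\gamma$ replaces $x$ by $x\cdot\gamma$.
The class $b\Gamma$ is determined by $L$ and the scalar $c$ with $b_1\wedge\dots\wedge b_n=c\tau$.
With Steinitz's theorem, this gives a bijection
\[
X(\cO_k)/\Gamma\ \cong\ K^\times\bs\{(L,c)\mid L\text{ a lattice in }K,\ c\in k^\times,\ \fd(L)=c\,\cO_k\},
\]
where $\alpha(L,c)=(\alpha L,\Nm(\alpha)c)$.
Since $f(\theta)b=bf(x)$, the stabilizer of a pair corresponding to $x$ is $A_x$.

Fix representatives $\fa_1,\dots,\fa_{h_K}$ for $\Cl_K$ and a set $\mathcal C$ of representatives for $k^\times/\Nm\cO_K^\times$.
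Call $(L,c)$ \emph{reduced} if $\cO_KL$ is one of the $\fa_j$ and $c\in\mathcal C$.
Every $K^\times$-orbit contains a reduced pair, and $\alpha$ carries this pair to a reduced pair exactly when $\alpha\in\cO_K^1$.
So the orbit corresponding to $x$ contains $e_x$ reduced pairs, and $\sum_xe_x$ is the number of all reduced pairs.
A principal fractional ideal of $k$ has exactly $\iota$ generators in $\mathcal C$. Therefore, by orthogonality of characters,
\begin{equation}\label{eq:reduced}
\sum_xe_x=\frac{\iota}{h_k}\sum_{\psi\in\widehat{\Cl_k}}\ \sum_{j=1}^{h_K}\ \sum_{L:\ \cO_KL=\fa_j}\psi(\fd(L)).
\end{equation}

Fix $j$, and choose a generator $\alpha_v$ of $\fa_j\cO_{K_v}$ for each finite $v$.
The lattices $L$ with $\cO_KL=\fa_j$ correspond bijectively to the families $(L_v)\in\prod_v\cL_v$, the completion of $L$ at $v$ being $\alpha_vL_v$.
Here $\fd(L)=\Nm(\fa_j)\prod_v\fp_v^{\ell(L_v)}$.
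The innermost sum in \eqref{eq:reduced} is thus $\psi(\Nm\fa_j)\prod_vW_v(\psi(\fp_v))$.
Finally, $\sum_j\psi(\Nm\fa_j)$ equals $h_K$ if $\psi\in\Psi$ and $0$ otherwise.
\end{proof}

\begin{proposition}\label{prop:global}
For every $n$, we have
\[
N(X,T)\sim C_T\sum_{\psi\in\Psi}\ \prod_{v\nmid\infty}\frac{W_v(\psi(\fp_v))}{q_v^{S_v(\chi)}}.
\]
\end{proposition}
\begin{proof}
The set $X(\cO_k)/\Gamma$ is finite and contains the class of the companion matrix. Hence $N(X,T)\sim V(T)\sum_xe_x$ by Proposition \ref{prop:orbit}.
By Lemma \ref{lem:units}, \eqref{eq:covol} and \eqref{eq:disc},
\[
\iota\,\frac{h_K}{h_k}V(T)
=\frac{R_Kh_K}{R_kh_k}\cdot
\frac{(2^{n-1}c_nw_nT^m)^d}{|\Delta_k|^{\frac{n^2-1}2}\prod_{i=2}^n\zeta_k(i)}\cdot
\frac{|\Delta_k|^{n/2}}{|\Delta_K|^{1/2}\prod_vq_v^{S_v(\chi)}}
=\frac{C_T}{\prod_vq_v^{S_v(\chi)}}.
\]
Now apply Lemma \ref{lem:mass}.
\end{proof}

\section{Computation of local sums}\label{sec:local}
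In this section $v$ is any finite place of $k$, and $n$ need not be prime.

\subsection{The case that \texorpdfstring{$s=1$}{s=1}}
\begin{proposition}\label{prop:trivial}
We have $W_v(1)=\cO_{\chi,v}$.
\end{proposition}
\begin{proof}
Identify $k_v^n$ with $K_v$ by the basis $1,\theta,\dots,\theta^{n-1}$, so that $\cO_{k_v}^n=\cR_v$, and let $x_0$ be multiplication by $\theta$.
Then $g^{-1}x_0g$ is integral exactly when $g\cR_v$ is stable under $\theta$.
Let $f$ be the indicator function of $\{g\in\GL_n(k_v)\mid g\cR_v\in\cL_v\}$. Its integral over $\GL_n(k_v)$ is $\#\cL_v=W_v(1)$.
The set of $\alpha\in K_v^\times$ with $f(\alpha g)=1$ is one coset of $\cO_{K_v}^\times$ if $g\cR_v$ is stable under $\theta$, and is empty otherwise.
So $\int_{K_v^\times}f(\alpha g)\,d\alpha$ is the integrand in \eqref{eq:orbital}, and the claim follows from the definition of the quotient measure.
\end{proof}

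\begin{proposition}\label{prop:split}
If $v$ splits completely in $K$, then $W_v(1)=q_v^{S_v(\chi)}$.
\end{proposition}
\begin{proof}
Take $x_0$ diagonal in \eqref{eq:orbital}. By the Iwasawa decomposition,
\[
\cO_{\chi,v}=\vol\{u\in U(k_v)\mid u^{-1}x_0u\in\mathfrak{gl}_n(\cO_{k_v})\},
\]
where $U(\cO_{k_v})$ has volume $1$.
By Lemma \ref{lem:coord} this equals $|\Delta_\chi|_v^{-1/2}$, which is $q_v^{S_v(\chi)}$ by \eqref{eq:disc}.
\end{proof}

\subsection{The case that \texorpdfstring{$s$}{s} has order \texorpdfstring{$n$}{n} and \texorpdfstring{$v$}{v} is inert}
For a finite-dimensional $\kappa_v[t]$-module $M$, let $\gen(M)$ be the number of elements of $M$ that generate it. This number is $0$ unless $M$ is cyclic. Dimensions are taken over $\kappa_v$.

\begin{lemma}\label{lem:dual}
For every finite-dimensional $\kappa_v[t]$-module $V$ and every $i$,
\[
\sum_{\substack{M\subset V\\ \dim M=i}}\gen(M)=\sum_{\substack{M\subset V\\ \dim V/M=i}}\gen(V/M),
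\]
where $M$ runs over submodules.
\end{lemma}
\begin{proof}
A square matrix over a field is similar to its transpose, so every finite-dimensional $\kappa_v[t]$-module is isomorphic to its linear dual.
Fix an isomorphism $V^*\cong V$.
Then $M\mapsto M^\perp\subset V^*\cong V$ permutes the submodules of $V$, and $M^\perp\cong(V/M)^*\cong V/M$.
\end{proof}

\begin{proposition}\label{prop:inert}
If $K_v/k_v$ is an unramified field extension and $\omega$ is a primitive $n$-th root of unity, then $W_v(\omega)=q_v^{S_v(\chi)}$.
\end{proposition}
\begin{proof}
Write $\pi=\pi_v$, $q=q_v$ and $S=S_v(\chi)$.
Since $\pi$ is a uniformizer of $K_v$, the set $\cL_v$ is a system of representatives for the lattices in $K_v$ modulo $\pi^\Z$.
Since $\ell(\pi L)=\ell(L)+n$, the weight $\omega^{\ell(L)}$ depends only on the class of $L$.

Each $L/\pi L$ is an $n$-dimensional $\kappa_v[t]$-module, with $t$ acting as $\theta$.
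Sorting its $q^n-1$ nonzero vectors by the submodule they generate, we get
\begin{equation}\label{eq:sort}
(q^n-1)W_v(\omega)=\sum_{i=1}^n\Sigma_i,\qquad
\Sigma_i:=\sum_{L\bmod\pi^\Z}\omega^{\ell(L)}\sum_{\substack{M\subset L/\pi L\\ \dim M=i}}\gen(M).
\end{equation}

\emph{The terms with $i<n$.}
Write $M=L'/\pi L$. Then $\Sigma_i$ is the sum of $\omega^{\ell(L)}\gen(L'/\pi L)$ over the pairs of lattices $(L,L')$, taken modulo simultaneous multiplication by $\pi^\Z$, such that
\[
\pi L\subset L'\subset L,\qquad\dim L'/\pi L=i .
\]
We evaluate this sum again, now fixing $L'$ first.
The inclusions are equivalent to $\pi L'\subset\pi L\subset L'$.
So choosing $L$ is the same as choosing a submodule $M'=\pi L/\pi L'$ of codimension $i$ in $V'=L'/\pi L'$.
Moreover $L'/\pi L=V'/M'$ and $\omega^{\ell(L)}=\omega^{\ell(\pi L)}=\omega^{\ell(L')+i}$. By Lemma \ref{lem:dual},
\[
\Sigma_i=\omega^i\sum_{L'\bmod\pi^\Z}\omega^{\ell(L')}\sum_{\substack{M'\subset V'\\ \dim V'/M'=i}}\gen(V'/M')=\omega^i\,\Sigma_i .
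\]
Hence $\Sigma_i=0$ for $1\le i<n$.

\emph{The term with $i=n$.}
We have $\Sigma_n=\sum_{L\in\cL_v}\omega^{\ell(L)}\gen(L/\pi L)$.
By Nakayama's lemma, $\alpha\in L$ generates $L/\pi L$ if and only if $L=\alpha\cR_v$.
The lattice $\alpha\cR_v$ lies in $\cL_v$ exactly when $\alpha\in\cO_{K_v}^\times$, and then $\ell(\alpha\cR_v)=0$.
The class of $\alpha$ in $L/\pi L$ is the set $\alpha(1+\pi\cR_v)$, and this set determines $L$.
So $\Sigma_n$ is the number of cosets of the subgroup $1+\pi\cR_v$ in $\cO_{K_v}^\times$.
For the additive Haar measure with $\vol(\cO_{K_v})=1$, the units have volume $1-q^{-n}$ and each coset has volume $q^{-n-S}$.
Therefore $\Sigma_n=(q^n-1)q^S$, and \eqref{eq:sort} gives $W_v(\omega)=q^S$.
\end{proof}

\begin{remark}
As an illustration, let $n=2$ and $\cR_v=\cO_{k_v}+\pi\cO_{K_v}$, so that $S=1$.
Then $\cL_v$ consists of $\cO_{K_v}$ and its $q+1$ submodules of index $q$ over $\cO_{k_v}$.
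Thus $W_v(s)=s^{-1}+q+1$ and $W_v(-1)=q$.
\end{remark}

\section{Main Result}\label{sec:main}
\begin{theorem}\label{thm:main}
Let $\chi(t)\in\cO_k[t]$ be monic and irreducible of degree $n$, with $K=k[t]/(\chi(t))$ totally real. Assume that $k=\Q$ or that $n$ is prime.
Let $C_T$ and $\cO_{\chi,v}$ be as in \eqref{eq:CT} and \eqref{eq:orbital}.
\begin{enumerate}
\item If $K/k$ is not Galois, or is Galois and ramified, then
\[
N(X,T)\sim C_T\prod_{v\nmid\infty}\frac{\cO_{\chi,v}}{q_v^{S_v(\chi)}}.
\]
\item If $K/k$ is Galois and unramified, then
\[
N(X,T)\sim C_T\left(\prod_{v\nmid\infty}\frac{\cO_{\chi,v}}{q_v^{S_v(\chi)}}+n-1\right).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
We apply Proposition \ref{prop:global}.
By Proposition \ref{prop:trivial}, the trivial character contributes $\prod_v\cO_{\chi,v}/q_v^{S_v(\chi)}$ to the sum over $\Psi$.

To find the other characters, let $H_k$ and $H_K$ be the Hilbert class fields of $k$ and $K$.
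Artin reciprocity \cite[Chapter VI]{Neu} identifies $\Nm:\Cl_K\to\Cl_k$ with the restriction map $\Gal(H_K/K)\to\Gal(H_k/k)$, whose image is $\Gal(H_k/K\cap H_k)$. Hence
\[
\Cl_k/\Nm\Cl_K\cong\Gal((K\cap H_k)/k),
\]
and the class of $\fp_v$ corresponds to the Frobenius element at $v$.

\begin{enumerate}
\item If $k=\Q$, then $\Cl_k$ is trivial.
If $n$ is prime, then $K\cap H_k$ is $k$ or $K$, and the hypothesis excludes $K$.
In both cases $\Psi$ is trivial, which proves the formula.

\item As $n\ge2$, Minkowski's theorem gives $k\neq\Q$. So $n$ is prime and $K/k$ is cyclic.
It is also unramified at the real places, since $K$ is totally real. Thus $K\subset H_k$ and $\Psi$ has order $n$.
Let $\psi\in\Psi$ be nontrivial. Each finite place $v$ either splits completely in $K$ or is inert.
In the first case $\psi(\fp_v)=1$, and in the second $\psi(\fp_v)$ is a primitive $n$-th root of unity.
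By Propositions \ref{prop:split} and \ref{prop:inert}, we have $W_v(\psi(\fp_v))=q_v^{S_v(\chi)}$ for every $v$.
So each of the $n-1$ nontrivial characters contributes $1$. \qedhere
\end{enumerate}
\end{proof}

\begin{remark}
If $\cR=\cO_K$, then $S_v(\chi)=0$ and $\cO_{\chi,v}=W_v(1)=1$ for all $v$.
For $k=\Q$ the theorem then reads $N(X,T)\sim C_T$, which is \eqref{eq:EMS}.
\end{remark}

\end{document}
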